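\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Gravitational Lensing to All Orders in Ricci-Coupled Kalb--Ramond Bumblebee Gravity:
Global Monopole, Axion-Plasmon Resonance and Passive Media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we obtain the deflection of light by the Kalb--Ramond black hole with a global
monopole in a homogeneous axion-plasmon medium to all orders in the mass. The Lorentz-violating
parameter, the monopole charge and the axion coupling are treated exactly. Earlier calculations
freeze the photon frequency in the axion resonance. Keeping its gravitational blueshift changes
the axion term already at leading order, and it makes the shadow grow without bound as the
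resonance is approached from below. Using the Gauss--Bonnet theorem, we give every coefficient
of the weak-field series in closed form for an arbitrary dispersion law. We then use causality
to control the series. In every passive homogeneous medium there is at most one photon sphere,
and the series converges for all scattered rays if the medium is transparent down to
$\sqrt3/2$ of the observing frequency. The axion-plasmon medium shows that this constant is
sharp. When the condition fails, an explicit Euler transform of the series still converges for
all scattered rays. Both series come with explicit error bounds whose constants do not depend on
the medium.
\end{abstract}

\maketitle

\section{Introduction}

A Kalb--Ramond (KR) two-form with a nonzero vacuum expectation value breaks Lorentz symmetry
spontaneously. When it couples to the Ricci tensor, the static black holes of the theory are
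asymptotically conical \cite{Yang}. A global monopole also produces a conical far region
\cite{BV}, and a solution containing both effects was found in Ref.~\cite{Belchior}. The bending
of light is a natural probe of this geometry.

Light near a compact object also passes through matter. If the matter is dispersive, even a
uniform medium changes the bending, because the photon is blueshifted as it falls and so meets a
varying refractive index. The effect is strongest near a resonance. A magnetized plasma coupled
to axions has such a resonance at the axion frequency \cite{Tercas,Mendonca}.

\"Ovg\"un \cite{Ovgun} computed the deflection by the KR black hole with a global monopole in
this axion-plasmon medium, to first order in $M/b$, where $M$ is the mass and $b$ the impact
parameter. Following Atamurotov \emph{et al.} \cite{Atamurotov}, he replaced the local frequency
in the resonant denominator by a constant. This turns the medium into a cold plasma of rescaled
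density. Later work has gone further for cold plasma and for vacuum. \"Ovg\"un, Pantig and
Panotopoulos \cite{OPP} reached second order for a charged KR black hole in homogeneous plasma,
with the conical term included. Li, Li and Jia \cite{LLJ} gave an order-by-order scheme for
homogeneous plasma in asymptotically flat spherical spacetimes and tested it numerically. For the
Schwarzschild vacuum, an all-order series \cite{PO} and a series with a uniform truncation bound
\cite{Moment} are available. For a general dispersive medium, Tsupko \cite{Tsupko} reduced the
deflection to a quadrature, and Dressel \emph{et al.} \cite{Dressel} found the first-order
dependence on the ratio of phase to group velocity. To our knowledge, neither the general
coefficient of the weak-field series nor its range of validity is known in a resonant medium,
even for the Schwarzschild metric.

Our aim is to settle both questions. The main results are the following.
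\begin{enumerate}
\item Every coefficient is given in closed form, for any dispersion law in
Eq.~\eqref{Gj} and for the axion-plasmon medium in Eq.~\eqref{Gaxion}.
\item In every passive medium that is transparent down to $\sqrt3/2$ of the observing frequency,
the series converges for all scattered rays, with the error bound \eqref{error1}. The constant
$\sqrt3/2$ cannot be increased.
\item In every passive medium, and in the axion-plasmon medium with any coupling, the transformed
series \eqref{euler} converges for all scattered rays at every propagating frequency, with the
error bound \eqref{error2}.
\end{enumerate}
The last two results rest on the Herglotz property of the permittivity. This is a standard tool
for bounds in electromagnetism (see, e.g., Ref.~\cite{Welters}), and the blueshift allows us to
turn it into a statement about the radial dependence of the optical metric.

The paper is arranged as follows. Section~\ref{sec:bh} recalls the black hole.
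Section~\ref{sec:gbt} derives the deflection angle from the Gauss--Bonnet theorem, and
Sec.~\ref{sec:axion} applies it to the axion-plasmon medium. Section~\ref{sec:conv} treats the
photon sphere and the convergence of the series, and Sec.~\ref{sec:euler} its resummation. We
conclude in Sec.~\ref{sec:conc}.

\section{Brief Review of the Kalb--Ramond Black Hole with a Global Monopole}
\label{sec:bh}

The theory contains a two-form $B_{\mu\nu}$ with the nonminimal coupling
$\varepsilon B^{\mu\lambda}B^{\nu}{}_{\lambda}R_{\mu\nu}$, together with a scalar triplet whose
$O(3)$ symmetry is broken at the scale $\eta$. Let $\kappa=8\pi G_N$, and let $\gamma$ be the
dimensionless Lorentz-violating parameter, proportional to $\varepsilon$ and to the squared
vacuum value of $B_{\mu\nu}$. With no cosmological constant, the solution outside the monopole
core is \cite{Belchior}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
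f=\beta^2-\frac{2M}{r},\qquad \beta^2=\frac{1-\kappa\eta^2}{1-\gamma}.
\end{equation}
We assume $M>0$ and $\beta^2>0$, and take $\beta>0$. The Schwarzschild metric is the case
$\beta=1$. It is convenient to write
\begin{equation}
r_h=\frac{2M}{\beta^2},\qquad x=\frac{r_h}{r},\qquad f=\beta^2(1-x),
\end{equation}
where $r_h$ is the horizon radius. If a photon has frequency $\omega_\infty$ for a static
observer at infinity, a static observer at radius $r$ measures
\begin{equation}
\omega^2=\frac{\omega_\infty^2}{1-x}.
\label{blue}
\end{equation}

As in Ref.~\cite{Ovgun}, we use geometrical optics in a static, homogeneous and isotropic test
medium with refractive index $n(\omega)$. The local wave number is $k=n\omega$. We assume that
$n^2$ is analytic and positive at $\omega_\infty$, and we call the largest frequency interval
$(\omega_-,\omega_+)\ni\omega_\infty$ with this property the \emph{transparency window}. By
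Eq.~\eqref{blue} it corresponds to
\begin{equation}
-d<x<x_+,\qquad d=\frac{\omega_\infty^2}{\omega_-^2}-1\in(0,\infty],\qquad
x_+=1-\frac{\omega_\infty^2}{\omega_+^2}\in(0,1].
\end{equation}
A ray is \emph{scattered} if it comes from infinity and returns there without leaving the region
$x<x_+$. No ray visits negative $x$, but we shall see that this side of the window controls the
convergence of the weak-field series.

\section{Deflection Angle to All Orders using the Gauss--Bonnet Theorem}
\label{sec:gbt}

Synge's ray Hamiltonian \cite{Synge} imposes $g^{ij}p_ip_j=n^2p_t^2/f$. At fixed frequency, the
equatorial rays are therefore geodesics of the optical metric \cite{Crisnejo}
\begin{equation}
d\sigma^2=n^2\left(\frac{dr^2}{f^2}+\frac{r^2}{f}\,d\phi^2\right)=d\ell^2+h^2d\phi^2,\qquad
d\ell=\frac{n\,dr}{f},\qquad h=\frac{nr}{\sqrt f}.
\end{equation}
We describe the medium by the three equivalent functions
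\begin{equation}
W(x)=\frac{n^2}{n_\infty^2},\qquad V(x)=\frac{k^2}{k_\infty^2}=\frac{W(x)}{1-x},\qquad
Y(x)=\frac{x}{\sqrt{V(x)}},
\label{WVY}
\end{equation}
where $n$ and $k$ are evaluated at the frequency \eqref{blue}. Then
\begin{equation}
h=\frac{n_\infty r_h}{\beta\,Y(x)},\qquad \frac{dh}{d\ell}=\beta\sqrt{W}\,Y'(x).
\label{hl}
\end{equation}
Let $\Psi$ be the angle between the ray and the inward radial direction, and define the impact
parameter by $b=\lim_{r\to\infty}r\sin\Psi$. Since $h\sin\Psi$ is conserved,
\begin{equation}
Y(x)=\epsilon\sin\Psi,\qquad \epsilon=\frac{r_h}{b}.
\label{clairaut}
\end{equation}
The ray turns at the first point where $Y=\epsilon$. We suppose that $Y'>0$ up to and including
that point. This holds for large $b$, and Sec.~\ref{sec:conv} shows that it holds for every
scattered ray in the media of interest. We write $X(y)$ for the inverse function of $Y$.

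We now apply the Gauss--Bonnet theorem \cite{GW}, using the quadrilateral domain of Ishihara
\emph{et al.} \cite{Ishihara}. It is bounded by a short arc of the ray between azimuths $\phi_1$
and $\phi_2$, two radial geodesics, and a large circle $C_R$. The Gaussian curvature satisfies
$\mathcal K\,dS=-(d^2h/d\ell^2)\,d\ell\,d\phi$, so that
\begin{equation}
\iint\mathcal K\,dS=\int_{\phi_1}^{\phi_2}
\left(\frac{dh}{d\ell}\bigg|_{\rm ray}-\frac{dh}{d\ell}\bigg|_{C_R}\right)d\phi .
\end{equation}
The geodesic curvature of $C_R$ cancels the second term. The four exterior angles are $\pi/2$,
$\pi/2$, $\Psi_1$ and $\pi-\Psi_2$. The theorem thus gives
$\Psi_2-\Psi_1=\int(dh/d\ell)\,d\phi$ along the ray. With Eqs.~\eqref{hl} and \eqref{clairaut}
this reads $\beta\,d\phi=G(\epsilon\sin\Psi)\,d\Psi$, where
\begin{equation}
G(y)=\frac{X'(y)}{\sqrt{W(X(y))}}=\frac{y\,X'}{X\sqrt{1-X}}=y\,\frac{d\ln Z}{dy},\qquad
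Z=\frac{1-\sqrt{1-X}}{1+\sqrt{1-X}}.
\label{G}
\end{equation}
Along a scattered ray $\Psi$ runs from $0$ to $\pi$. The deflection angle
$\hat\alpha=\Delta\phi-\pi$ is therefore exactly
\begin{equation}
\hat\alpha=\frac{\Phi(\epsilon)}{\beta}-\pi,\qquad
\Phi(\epsilon)=\int_0^\pi G(\epsilon\sin\Psi)\,d\Psi .
\label{exact}
\end{equation}
For a source and an observer at finite distance, $\Delta\phi$ follows by replacing the limits
with the values of $\Psi$ given by Eq.~\eqref{clairaut}.

Next we expand $G(y)=\sum_{j\ge0}G_jy^j$ by Lagrange inversion. Changes of variable of this kind
have been used for geodesics in Ref.~\cite{Jia}, and related all-order formulas occur in
post-Minkowskian scattering \cite{BCD}. Substituting $y=Y(x)$ in Cauchy's formula gives
\begin{equation}
G_j=\frac1{2\pi i}\oint\frac{dx}{x\sqrt{1-x}\;Y(x)^j}
=[x^j]\,\frac{W(x)^{j/2}}{(1-x)^{(j+1)/2}},
\label{contour}
\end{equation}
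where the contour encircles $x=0$ and $[x^j]$ denotes a Taylor coefficient. In the variable
$v=\omega^2/\omega_\infty^2=1/(1-x)$, the integrand becomes
$v^{j-1/2}(k/k_\infty)^j(v-1)^{-j-1}dv$. Taking the residue at $v=1$, we arrive at
\begin{equation}
\hat\alpha=\pi\left(\frac1\beta-1\right)+\frac1\beta\sum_{j=1}^\infty I_jG_j
\left(\frac{2M}{\beta^2b}\right)^{j},\qquad
I_j=\int_0^\pi\sin^j\Psi\,d\Psi=\frac{\sqrt\pi\,\Gamma(\frac{j+1}2)}{\Gamma(\frac j2+1)},
\label{series}
\end{equation}
with
\begin{equation}
G_j=\frac{\omega}{j!\,k^j}\left(\frac{d}{d\omega^2}\right)^{j}
\left[\omega^{2j-1}k(\omega)^j\right]\bigg|_{\omega=\omega_\infty}.
\label{Gj}
\end{equation}
Thus the term of order $j$ is fixed by the first $j$ derivatives of the dispersion law at the
observing frequency. Writing $W=1+w_1x+w_2x^2+\cdots$, the first terms are
\begin{align}
\hat\alpha={}&\pi\left(\frac1\beta-1\right)+\frac{2M}{\beta^3b}\,(2+w_1)
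+\frac{\pi M^2}{4\beta^5b^2}\,(15+12w_1+8w_2)\notag\\
&+\frac{2M^3}{3\beta^7b^3}\left(64+72w_1+48w_2+24w_3+12w_1^2+12w_1w_2-w_1^3\right)
+\mathcal O(b^{-4}).
\label{third}
\end{align}

This expression has the known limits. The leading factor is $2+w_1=1+v_{\rm ph}/v_{\rm gr}$, the
dependence on phase and group velocity found in Ref.~\cite{Dressel}. A cold plasma has
$w_1=n_\infty^{-2}-1$ and no higher $w_j$, and for $\beta=1$ we recover Eq.~(46) of
Ref.~\cite{LLJ}. In vacuum we recover the uncharged case of Eq.~(44) of Ref.~\cite{OPP}, whose
impact parameter is our $b/\beta$. The vacuum result of Ref.~\cite{Ovgun} lacks the constant term
and has $1/\beta$ in place of $1/\beta^3$. The reason is that it uses the Euclidean straight line
and boundary term, both of which are modified on a cone \cite{OPP}. Note also that $\gamma$ and
$\eta$ enter only through $\beta$, so no order of the deflection can separate them.

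\section{Effect of the Axion-Plasmon Resonance on the Deflection Angle}
\label{sec:axion}

We adopt the refractive index used in Refs.~\cite{Ovgun,Atamurotov}, which is taken from
Ref.~\cite{Mendonca}:
\begin{equation}
n^2=1-\frac{\omega_p^2}{\omega^2}-\frac{\Omega^4}{\omega^2(\omega^2-\omega_\varphi^2)},\qquad
\Omega^2=gB_0\omega_p>0.
\label{index}
\end{equation}
Here $\omega_p$ is the plasma frequency, $\omega_\varphi>0$ the axion frequency, $g$ the
axion-photon coupling and $B_0$ the magnetic field. All are constants. We take this index as the
definition of the model and do not rederive it from the field equations. The wave number
factorizes as
\begin{equation}
k^2=\frac{(\omega^2-\omega_1^2)(\omega^2-\omega_2^2)}{\omega^2-\omega_\varphi^2},\qquad
\omega_{1,2}^2=\frac12\left[\omega_p^2+\omega_\varphi^2\mp
\sqrt{(\omega_p^2-\omega_\varphi^2)^2+4\Omega^4}\right],
\end{equation}
with $\omega_1^2<\omega_\varphi^2<\omega_2^2$. There is a lower window
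$\max(\omega_1^2,0)<\omega^2<\omega_\varphi^2$ and an upper window $\omega>\omega_2$.

Inserting the blueshift \eqref{blue} everywhere, we find
\begin{equation}
W(x)=\frac{(1+e_1x)(1+e_2x)}{1+e_\varphi x},\qquad
e_i=\frac{\omega_i^2}{\omega_\infty^2-\omega_i^2}\quad(i=1,2,\varphi).
\end{equation}
Expanding the four factors in Eq.~\eqref{contour} binomially gives every coefficient as a finite
sum,
\begin{equation}
G_j=\sum_{\substack{i_1,i_2,i_3\ge0\\ |i|\le j}}
\binom{j/2}{i_1}\binom{j/2}{i_2}\binom{-j/2}{i_3}
\binom{\frac{3j-1}2-|i|}{j-|i|}\,e_1^{i_1}e_2^{i_2}e_\varphi^{i_3},
\label{Gaxion}
\end{equation}
where $|i|=i_1+i_2+i_3$.

To compare with earlier work, set $p=\omega_p^2/\omega_\infty^2$, $q=\Omega^4/\omega_\infty^4$
and $s=\omega_\varphi^2/\omega_\infty^2$. Then
\begin{equation}
n^2=1-p(1-x)-\frac{q(1-x)^2}{1-s+sx},\qquad n_\infty^2=1-p-\frac q{1-s},
\label{nx}
\end{equation}
and the quantities entering Eq.~\eqref{third} are
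\begin{equation}
w_1=\frac1{n_\infty^2}\left[p+\frac{q(2-s)}{(1-s)^2}\right],\qquad
w_j=-\frac{q\,(-s)^{j-2}}{n_\infty^2(1-s)^{j+1}}\quad(j\ge2).
\label{wj}
\end{equation}
Freezing the frequency in the resonant denominator \cite{Ovgun,Atamurotov} gives instead
$w_1=n_\infty^{-2}[p+q/(1-s)]$ and $w_j=0$ for $j\ge2$. The discarded variation of the
denominator is of first order in $M/r$, which is the order being computed. To first order in $p$
and $q$, the true axion term in the leading deflection is the frozen one multiplied by
\begin{equation}
\frac{2\omega_\infty^2-\omega_\varphi^2}{\omega_\infty^2-\omega_\varphi^2}.
\end{equation}
This factor tends to $2$ for a light axion and diverges at resonance. It is negative for
$\omega_\infty<\omega_\varphi<\sqrt2\,\omega_\infty$, where the frozen approximation gives the
wrong sign.

The higher orders carry new information. At one frequency the frozen model cannot be told apart
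from an ordinary plasma, whereas here $w_2\neq0$. If $r_h$ is known, the constant term of
Eq.~\eqref{third} gives $\beta$, and the next three terms give $w_1,w_2,w_3$ in turn. Inverting
Eq.~\eqref{wj} yields
\begin{equation}
s=\frac{w_3}{w_3-w_2},\qquad
q=\frac{-(1-s)^3w_2}{1+w_1+(1-s)w_2},\qquad
p=\frac{w_1+(1-s)(2-s)w_2}{1+w_1+(1-s)w_2}.
\end{equation}
In principle, therefore, the deflection at a single frequency determines $\omega_p$,
$\omega_\varphi$ and $gB_0$.

\section{Convergence of the Deflection Series in a Passive Medium}
\label{sec:conv}

We call a medium \emph{passive} if it obeys the Kramers--Kronig relation of a nonmagnetic
dielectric with nonnegative absorption \cite{LL},
\begin{equation}
n^2(\omega)=1+\int_{[0,\infty)}\frac{d\mu(\nu)}{\nu-\omega^2},\qquad d\mu\ge0,\qquad
\int\frac{d\mu(\nu)}{1+\nu}<\infty .
\label{KK}
\end{equation}
This allows any number of resonances and absorption bands. The index \eqref{index} has point
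masses $\omega_p^2-\Omega^4/\omega_\varphi^2$ at $\nu=0$ and $\Omega^4/\omega_\varphi^2$ at
$\nu=\omega_\varphi^2$. It is therefore passive exactly when $gB_0\le\omega_\varphi$, which is
also the condition $\omega_1^2\ge0$ that no mode with $k=0$ grows exponentially.

Most of our arguments need less. A \emph{Herglotz function} is holomorphic in the upper
half-plane with nonnegative imaginary part there. We speak of a \emph{Herglotz medium} if $k^2$
is a Herglotz function of $\omega^2$. Passive media are of this type, since
$\im[z/(\nu-z)]=\nu\im z/|\nu-z|^2$. So is the axion-plasmon medium with any coupling, since
$k^2=\omega^2-\omega_p^2-\Omega^4/(\omega^2-\omega_\varphi^2)$.

The blueshift \eqref{blue} maps the upper half-plane of $x$ onto that of $\omega^2$. Hence $V(x)$
is a Herglotz function. By the theorem of Aronszajn and Donoghue \cite{AD}, every nonzero
Herglotz function $F$ can be written as
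\begin{equation}
\ln F(x)=C+\int_{\mathbb R}\left(\frac1{t-x}-\frac t{1+t^2}\right)\xi(t)\,dt,\qquad
\xi(t)=\frac1\pi\arg F(t+i0)\in[0,1],
\end{equation}
with $C$ real. Since $V>0$ in the window and $V(0)=1$, we obtain
\begin{equation}
\ln V(x)=\int_{\mathbb R}\left(\frac1{t-x}-\frac1t\right)\xi(t)\,dt,\qquad
0\le\xi\le1,\qquad \xi=0\ \text{on}\ (-d,x_+).
\label{rep}
\end{equation}
In a passive medium $n^2>0$ for $\omega^2<0$. Thus $V(t)<0$ and $\xi(t)=1$ for $t>1$, and this
part of the integral equals $-\ln(1-x)$. It follows that
\begin{equation}
\ln W(x)=\int_{-\infty}^1\left(\frac1{t-x}-\frac1t\right)\xi(t)\,dt
\qquad\text{(passive media)}.
\label{repW}
\end{equation}
In particular $V$, and in a passive medium also $W$, is nondecreasing in the window. The function
$Y$ is holomorphic in the plane cut along $(-\infty,-d]$ and $[x_+,\infty)$. Its only zero is at
$x=0$, where $Y'=1$.

\subsection{Photon sphere and shadow}

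For $0<x<x_+$, Eq.~\eqref{rep} gives
\begin{equation}
(\ln V)''=2\int\frac{\xi(t)\,dt}{(t-x)^3}\ge-2\int_{-\infty}^0\frac{dt}{(x-t)^3}=-\frac1{x^2},
\qquad\text{so}\qquad (\ln Y)''\le-\frac1{2x^2}<0 .
\end{equation}
Circular rays are the critical points of $Y$. Hence \emph{a Herglotz medium has at most one
photon sphere in the region $0<x<x_+$, and it is unstable.} Let $x_c$ be its position, and put
$x_c=x_+$ if there is none. Define
\begin{equation}
\epsilon_c=Y(x_c),\qquad b_c=\frac{r_h}{\epsilon_c},
\end{equation}
with $Y(x_+)$ understood as a limit. Since $Y'>0$ on $[0,x_c)$, the scattered rays are exactly
those with $b>b_c$, and Eq.~\eqref{exact} holds for all of them. For the axion-plasmon medium,
$Y\to0$ as $x\to x_+$ in both windows. A photon sphere then always exists, and $x_c$ is the
unique root in $(0,x_+)$ of
\begin{equation}
\frac2x=\frac1{1-x}+\frac{e_1}{1+e_1x}+\frac{e_2}{1+e_2x}-\frac{e_\varphi}{1+e_\varphi x}.
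\end{equation}

In a passive medium $W'\ge0$, so for $0<x<x_c$,
\begin{equation}
0<\frac{xY'}{Y}=\frac{2-3x}{2(1-x)}-\frac{xW'}{2W}\le\frac{2-3x}{2(1-x)} .
\end{equation}
This shows that $x_c\le2/3$, so any photon sphere has $r\ge3M/\beta^2$. It also gives
$G\ge2\sqrt{1-X}/(2-3X)$, with equality in vacuum. The right side increases with $X$, and
$W\ge1$ implies that $X(y)$ is at least its vacuum value. Hence a passive medium bends every
scattered ray at least as much as the vacuum does at the same $b$.

The effect is large in the lower axion-plasmon window. There the blueshifted photon would meet
the resonance at
\begin{equation}
r_{\rm res}=\frac{r_h}{x_+}=\frac{r_h}{1-\omega_\infty^2/\omega_\varphi^2}.
\end{equation}
Since $Y\le x$, we have $b_c>r_{\rm res}$ for any nonzero coupling. With $x=x_+z$,
Eq.~\eqref{nx} gives
\begin{equation}
\frac{Y^2}{x_+^2}=z^2(1-z)\,
\frac{(1-x)\,[q+(s-1)(1-p)]}{q(1-x)^2+(s-1)(1-z)(1-p+px)} .
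\end{equation}
As $\omega_\infty\uparrow\omega_\varphi$ with the medium fixed, the fraction tends to $1$
uniformly for $0\le z\le1$. The photon sphere radius and the critical impact parameter then
behave as
\begin{equation}
r_{\rm ph}\sim\frac32\,r_{\rm res},\qquad b_c\sim\frac{3\sqrt3}2\,r_{\rm res}\to\infty .
\end{equation}
The resonance sphere thus takes over the role of the horizon. In the same limit the frozen model
has $W=1+(n_\infty^{-2}-1)x<1$, and it predicts a shadow smaller than in vacuum.

\subsection{Range of convergence}

Choose $0<x_0<x_c$ and $0<a<d$, and let $D$ be the closed disc with diameter $[-a,x_0]$. For real
$t$ outside $(-d,x_+)$, the M\"obius map $x\mapsto1/(t-x)$ has no pole in $D$ and is increasing
on $[-a,x_0]$. It therefore sends $D$ to a disc whose rightmost point is $1/(t-x_0)$. Taking real
parts in Eqs.~\eqref{rep} and \eqref{repW}, we find on $D$
\begin{equation}
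|V(x)|\le V(x_0),\qquad\text{and in a passive medium}\qquad |W(x)|\le W(x_0).
\label{disc}
\end{equation}

Suppose that $|Y|\ge Y(x_0)$ on $\partial D$. Since $Y$ has a single simple zero in $D$,
Rouch\'e's theorem shows that $Y(x)=y$ has exactly one solution in $D$ for each $|y|<Y(x_0)$.
Then $X$ and $G$ are holomorphic in that disc. For any Herglotz medium, the first inequality in
\eqref{disc} gives the required bound with $a=x_0$, provided $x_0<d$.

For a passive medium we can do better. Since $x_0<2/3$, there is a unique $a\in(0,1/3)$ with
\begin{equation}
a^2(1+a)=x_0^2(1-x_0).
\label{adef}
\end{equation}
On the circle $\partial D$, both $|x|^2$ and $|1-x|^2$ are positive affine functions of $\re x$.
Hence $\ln|x^2(1-x)|$ is concave in $\re x$ and is smallest at an end of the diameter. By
Eq.~\eqref{adef} the two ends give the same value. Combining this with \eqref{disc},
\begin{equation}
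|Y(x)|^2=\frac{|x^2(1-x)|}{|W(x)|}\ge\frac{x_0^2(1-x_0)}{W(x_0)}=Y(x_0)^2
\qquad\text{on }\partial D .
\end{equation}
The condition $a<d$ is equivalent to $x_0<x_d$, where
\begin{equation}
x_d=\begin{cases}
\frac12\left[1+d-\sqrt{(1+d)(1-3d)}\right], & d<1/3,\\[2pt]
2/3, & d\ge1/3.
\end{cases}
\end{equation}
Letting $x_0$ increase, we conclude that $X$ and $G$ are holomorphic for $|y|<\rho$, where
\begin{equation}
\rho=\begin{cases}
Y(\min\{x_d,x_c\}) & \text{for a passive medium},\\
Y(\min\{d,x_c\}) & \text{for any other Herglotz medium}.
\end{cases}
\label{rho}
\end{equation}

In the passive case the same circle bounds the coefficients. Equation~\eqref{contour} gives
$|G_j|\le c\,Y(x_0)^{-j}$ with $c=(a+x_0)/(2a\sqrt{1+a})$. Put $\tau=x_0/a$, which lies in
$(1,2)$. Then Eq.~\eqref{adef} yields $1+a=\tau^2/(\tau^2-\tau+1)$, and
\begin{equation}
c^2=\frac14\left(\tau+\frac1\tau+2\right)\left(\tau+\frac1\tau-1\right)\le\frac{27}{16}.
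\end{equation}
Hence $|G_j|\le(3\sqrt3/4)\rho^{-j}$. Let $\hat\alpha_N$ be the series \eqref{series} truncated
after $j=N$. Since $I_j$ decreases with $j$, we obtain for $\epsilon<\rho$
\begin{equation}
|\hat\alpha-\hat\alpha_N|\le\frac{3\sqrt3}{4\beta}\,I_{N+1}\,
\frac{(\epsilon/\rho)^{N+1}}{1-\epsilon/\rho}.
\label{error1}
\end{equation}

If $d\ge1/3$, then $x_d=2/3\ge x_c$ and so $\rho=\epsilon_c$. When a photon sphere exists, the
radius of convergence cannot exceed $\epsilon_c$. Indeed, $G>0$ and $G(y)$ grows like
$(\epsilon_c-y)^{-1/2}$, so Fatou's lemma applied to Eq.~\eqref{exact} gives $\Phi\to\infty$ as
$\epsilon\uparrow\epsilon_c$. The condition $d\ge1/3$ means
$\omega_-\le(\sqrt3/2)\,\omega_\infty$. We have proved the following.

\medskip
\emph{In every passive medium, the series \eqref{series} converges to the exact deflection for
all scattered rays whose closest approach exceeds $r_h/x_d$, with the error bound
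\eqref{error1}. If the transparency window extends down to $(\sqrt3/2)\,\omega_\infty$, this
includes every scattered ray, and $\epsilon/\rho=b_c/b$. If in addition there is a photon sphere,
the radius of convergence in $1/b$ is exactly $1/b_c$.}
\medskip

For the axion-plasmon medium with $gB_0\le\omega_\varphi$, the condition on the window reads
$\omega_\infty^2\ge\frac43\omega_2^2$ in the upper window and
$\omega_\infty^2\ge\frac43\omega_1^2$ in the lower one.

\subsection{Sharpness of the threshold}

Fix $0<gB_0\le\omega_\varphi$ and $3/4<s<1$, put $d_0=1/s-1<1/3$, and let $\omega_p\to0$. Then
$p,q\to0$, the frequency $\omega_\infty$ lies in the upper window, and $d\to d_0$ with $d<d_0$.
Moreover $W\to1$ uniformly on $[0,1]$, so
\begin{equation}
\epsilon_c\to\frac2{3\sqrt3},\qquad \rho\to y_0\equiv d_0\sqrt{1+d_0}<\frac2{3\sqrt3}.
\end{equation}
Let $\epsilon_*\ge\rho$ be the true radius of convergence of the series \eqref{series} in
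$\epsilon$. Since $I_j^{1/j}\to1$, it is also the radius for $G$. We show that
$\epsilon_*\to y_0$.

Suppose instead that $\epsilon_*\ge y_1>y_0$ along a sequence $\omega_p\to0$. By Eq.~\eqref{G},
\begin{equation}
Z(y)=\frac y4\exp\int_0^y\frac{G(y')-1}{y'}\,dy'
\end{equation}
is holomorphic for $|y|<y_1$, so $X=4Z/(1+Z)^2$ is meromorphic there. By analytic continuation it
satisfies
\begin{equation}
n_\infty^2\,X^2(1-X)(1-s+sX)=y^2P(X),\qquad P(x)=(1-s+sx)(1-p+px)-q(1-x)^2 .
\label{quartic}
\end{equation}
This is a quartic in $X$ with bounded coefficients, and its leading coefficient tends to
$-s\neq0$. Thus the functions $X$ are holomorphic and uniformly bounded for $|y|<y_1$. By Montel's
theorem a subsequence converges locally uniformly to some $X_0$, with $X_0(0)=0$ and $X_0'(0)=1$.

In the limit, Eq.~\eqref{quartic} becomes $(1-s+sX_0)[X_0^2(1-X_0)-y^2]=0$. So $X_0$ is the
inverse of $x\sqrt{1-x}$, and in particular $X_0(-y_0)=-d_0$. On the other hand, $X$ never takes
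the value $-d$. At that value $P$ vanishes, while the left side of Eq.~\eqref{quartic} does not,
because $0<d<d_0$. The zero-free functions $X+d$ therefore converge to the nonconstant function
$X_0+d_0$, which has a zero in the disc. This contradicts Hurwitz's theorem. Hence
\begin{equation}
\lim_{\omega_p\to0}\epsilon_*=d_0\sqrt{1+d_0}<\lim_{\omega_p\to0}\epsilon_c .
\end{equation}

\emph{Whenever $(\sqrt3/2)\,\omega_\infty<\omega_\varphi<\omega_\infty$, a sufficiently dilute
passive axion-plasmon medium makes the series diverge for some scattered rays.} Since
$\omega_-\to\omega_\varphi$ in this limit, $\sqrt3/2$ cannot be replaced by any larger constant.
Since also $\epsilon_*/\rho\to1$, the radius $r_h/x_d$ cannot be lowered to any smaller
continuous function of $d$. The divergence is caused by a resonance below $\omega_\infty$, which
the blueshifted ray never meets.

\section{Resummation for All Scattered Rays}
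\label{sec:euler}

We now remove the restriction on the window. The key fact is that, in every Herglotz medium, $G$
is holomorphic in the half-disc
\begin{equation}
H=\{y:\ |y|<\epsilon_c,\ \re y>0\}.
\end{equation}
To prove it, fix $0<x_0<x_c$, a small angle $\vartheta>0$ and a large $R$. Consider the domain
\begin{equation}
\mathcal D=\{x:\ \re x<x_0,\ 0<|x|<R,\ |\arg x|<\pi-\vartheta\}.
\end{equation}
The function $Y$ is holomorphic near its closure. We examine the three parts of the boundary.

On the line $x=x_0+iv$,
\begin{equation}
\re\frac1{t-x}-\frac1{t-x_0}=-\frac{v^2}{(t-x_0)\,[(t-x_0)^2+v^2]},
\end{equation}
which is nonpositive for $t>x_0$ and nonnegative for $t<0$. By Eq.~\eqref{rep},
$\ln|V(x)|-\ln V(x_0)$ is therefore at most the integral of this expression over $t<0$. That
integral equals $\ln(|x|/x_0)$. Hence $|Y(x)|^2\ge Y(x_0)^2|x|/x_0\ge Y(x_0)^2$.

On the arcs $|x|=R$, we use the fact that a Herglotz function grows at most linearly in any
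sector $\vartheta\le|\arg x|\le\pi-\vartheta$. Thus $|Y|\ge\text{const}\cdot\sqrt R>Y(x_0)$ for
large $R$.

On the segment $\arg x=\pi-\vartheta$ we have $0\le\arg V\le\pi$. Thus
$\arg Y=\arg x-\frac12\arg V$ lies in $[\pi/2-\vartheta,\pi-\vartheta]$. The complex conjugate
statement holds on the lower segment, and $Y=0$ at the vertex.

The image of $\partial\mathcal D$ therefore avoids the sector $0<|y|<Y(x_0)$,
$|\arg y|<\pi/2-\vartheta$. By the argument principle, the number of solutions of $Y(x)=y$ in
$\mathcal D$ is constant on this sector. For small positive $y$ the number is one, because the
only zero of $Y$ in the closure of $\mathcal D$ is the simple zero at the origin, where $Y'=1$.
Hence $X$ is holomorphic on the sector, with $X\neq0$ and $\re X<1$. By Eq.~\eqref{G}, $G$ is
holomorphic there too. Letting $\vartheta\to0$ and $x_0\to x_c$ proves the claim.

Together with Sec.~\ref{sec:conv}, this shows that $X$ and $G$ are holomorphic on
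$\mathcal U=H\cup\{|y|<\rho\}$. The two constructions agree on the overlap, since they agree for
small positive $y$. The identity $Y(X(y))=y$ shows that $X$ is one-to-one on $\mathcal U$, and so
is $Z$.

Now define
\begin{equation}
\zeta=\frac{\epsilon_c^2-\rho^2}{\epsilon_c^2+\rho^2}\in[0,1),\qquad
y(u)=\epsilon_c\,\frac{(1-\zeta)\,u}{1-\zeta u}.
\end{equation}
This maps $|u|<1$ onto the disc $\Delta$ with diameter $(-\rho^2/\epsilon_c,\epsilon_c)$, that
is,
\begin{equation}
|y|^2<\rho^2+\left(\epsilon_c-\frac{\rho^2}{\epsilon_c}\right)\re y .
\end{equation}
Points of $\Delta$ with $\re y\le0$ have $|y|<\rho$, and the others lie in $H$. So
$\Delta\subset\mathcal U$. Since $\Delta$ is convex and contains the origin, Eq.~\eqref{exact}
shows that $\Phi$ is holomorphic on $\Delta$. Thus $\Phi(y(u))$ has a Taylor series converging
for $|u|<1$. Its coefficients follow from Eq.~\eqref{series} and
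\begin{equation}
y(u)^j=\epsilon_c^j(1-\zeta)^j\sum_{m\ge j}\binom{m-1}{j-1}\zeta^{m-j}u^m .
\end{equation}
Solving $y(u)=\epsilon$ for $u$, we obtain an Euler transform \cite{Hardy} of the weak-field
series:
\begin{equation}
\hat\alpha=\pi\left(\frac1\beta-1\right)+\frac1\beta\sum_{m=1}^\infty A_mu^m,\qquad
u=\frac{b_c}{(1-\zeta)\,b+\zeta\,b_c},
\label{euler}
\end{equation}
\begin{equation}
A_m=\sum_{j=1}^m\binom{m-1}{j-1}\zeta^{m-j}(1-\zeta)^j\,I_jG_j\,\epsilon_c^j .
\end{equation}
Here $0<u<1$ exactly when $b>b_c$.

It remains to bound the error. The function $F(u)=Z(y(u))$ is univalent in the unit disc and
vanishes at $u=0$. For any such function, Koebe's distortion theorem \cite{Duren} gives
$|uF'/F|\le(1+|u|)/(1-|u|)$. By Eq.~\eqref{G},
\begin{equation}
|G(y(u))|=\left|(1-\zeta u)\,\frac{uF'(u)}{F(u)}\right|\le\frac4{1-|u|}.
\end{equation}
For $u_0<1$, the image of $|u|\le u_0$ is a disc containing the origin. It contains
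$\epsilon\sin\Psi$ whenever it contains $\epsilon$, so $|\Phi|\le4\pi/(1-u_0)$ on it. Cauchy's
estimate with $u_0=m/(m+1)$ then gives $|A_m|\le4\pi e\,(m+1)$. If $\hat\alpha^E_N$ denotes the
series \eqref{euler} truncated after $m=N$, summing the tail yields
\begin{equation}
|\hat\alpha-\hat\alpha^E_N|\le\frac{4\pi e}{\beta}\,\frac{(N+2)\,u^{N+1}}{(1-u)^2}.
\label{error2}
\end{equation}
We have thus proved the following.

\medskip
\emph{In every Herglotz medium, at every frequency in a transparency window and for every
$\beta>0$, the series \eqref{euler} converges to the exact deflection for all scattered rays,
with the error bound \eqref{error2}. This covers all passive media, and the axion-plasmon medium
with arbitrary $\omega_p$, $\omega_\varphi$ and $gB_0$.}
\medskip

The truncation $\hat\alpha^E_N$ requires only $G_1,\dots,G_N$ and the two numbers $\epsilon_c$
and $\rho$. When $\rho=\epsilon_c$ we have $\zeta=0$, and Eq.~\eqref{euler} is the original
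series. The convergence is geometric for each scattered ray, but the guaranteed rate worsens as
$b\to b_c$ or as $\zeta\to1$.

\section{Conclusion}
\label{sec:conc}

We have extended the first-order deflection angle of Ref.~\cite{Ovgun} to a convergent expansion
that is valid for every scattered ray. It is exact in the Lorentz-violating parameter, the
monopole charge and the axion coupling, and all its coefficients are explicit. The gravitational
blueshift through the axion resonance cannot be neglected. It doubles the leading axion term for
a light axion, reverses its sign in part of the lower window, and drives the photon sphere to
arbitrarily large radius just below the resonance.

The convergence results follow from causality and passivity alone. They hold for every passive
homogeneous medium and include the Schwarzschild black hole as the case $\beta=1$. The ordinary
weak-field series reaches the capture threshold whenever the medium is transparent down to
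$\sqrt3/2$ of the observing frequency, and this constant is optimal. Otherwise its Euler
transform reaches the capture threshold.

Our statements concern rays in a static, homogeneous and isotropic medium. For a very narrow
resonance, damping and wave tunneling will limit the validity of geometrical optics, and we make
no claim about detectability. Density gradients and the anisotropy of a magnetized plasma are
also outside our analysis, and they would have to be included before comparing with observations.

\end{document}
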